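\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\rs}{_{\mathrm{rs}}}
\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\C{\mathbb{C}} \def\F{\mathbb{F}}
\def\cA{\mathcal{A}} \def\cN{\mathcal{N}} \def\cP{\mathcal{P}}
\def\cS{\mathcal{S}} \def\cV{\mathcal{V}} \def\cE{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Regular Semisimple Character Values of Finite Reductive Groups in Unbounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large $q$ must be for the values of an irreducible character of a reductive group over $\F_q$ on the regular elements of a maximal torus $T$ to determine its Deligne--Lusztig multiplicities at $T$. For groups with connected center, and for groups without factors of type $A$, the answer is an absolute constant times a threshold below which $T$ has no regular element at all. For most tori this bound does not grow with the rank. We also characterize the unipotent characters of every connected reductive group by their regular semisimple values, for all $q$ above an absolute constant.
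\end{abstract}

\section{Introduction}

In this paper, we study the problem of recognizing an irreducible character of a finite reductive group from its values on the regular elements of a single maximal torus. We are interested in the size of the field that this requires when the rank is allowed to grow.

The model is Harish-Chandra's characterization of a discrete series representation of a real group by its character on the regular elements of a compact torus. Henniart \cite{henniart} proved a $p$-adic analogue for certain supercuspidal representations of $GL(n)$. The question for other groups was raised in \cite{adlerspice} and \cite{kaletha}, and Chan and Oi \cite{chanoi} answered it when the torus has sufficiently many very regular elements. In depth zero the question leads to one about finite groups, and it has remained open how many regular elements are really needed.

Let us recall what is known. Let $G$ be a connected reductive group over $\F_q$ with Frobenius map $F$, let $T$ be an $F$-stable maximal torus with Weyl group $W$, and let $T^F\rs$ be the set of regular elements of $T^F$. Lusztig \cite{lusztig} recovers the multiplicities $\langle\rho,R_T^\theta\rangle$ of an irreducible character $\rho$ from its restriction to $T^F\rs$, provided that the proportion of non-regular elements in $T^F$ is less than $2^{1-2|W|}$. Chan and Oi characterize $\pm R_T^\theta$, for $\theta$ in general position, when this proportion is less than $1/(2|W^F|)$. Both conditions can force $q$ to be enormous. For the torus $U(1)^n$ in $Sp(2n)$, the second one requires $q+1>2^{n+1}n!$, although regular elements exist as soon as $q>2n$.

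We attach to $T$ a number $\mu(T)\geq1$ (see Definition \ref{mudef}). In a classical group, $T$ corresponds to a signed permutation with $m_{d,\eta}$ cycles of length $d$ and sign $\eta$, and
$$\mu(T)=\max_{d,\eta}\ m_{d,\eta}^{1/d}.$$
Let $Z$ be the center of $G$. We set $z(G)=|(Z/Z^\circ)^F|$ if $G$ has a factor of type $A$, and $z(G)=1$ otherwise. Our main theorem is as follows.

\begin{theorem}\label{main}
\begin{enumerate}
\item Suppose that $q\geq 2^{41}z(G)^4\mu(T)$. Let $\rho,\rho'$ be irreducible characters of $G^F$ and let $a\in\C$. If $\rho=a\rho'$ on $T^F\rs$, then $\langle\rho,R_T^\theta\rangle=a\langle\rho',R_T^\theta\rangle$ for every character $\theta$ of $T^F$.
\item If $q<\mu(T)-1$, then $T^F\rs$ is empty.
\end{enumerate}
\end{theorem}

In case (1), a character that occurs in some $R_T^\theta$ is therefore nonzero somewhere on $T^F\rs$, and its values there determine its geometric Lusztig series. When $z(G)=1$, part (2) shows that the bound is best possible up to an absolute constant, \emph{for each torus separately}. It is linear in the rank at worst, and usually it does not depend on the rank. Indeed, a random permutation has at least $k$ cycles of length $d$ with probability at most $1/(d^kk!)$. So in a classical group of any rank, for every integer $k\geq2$, at most a proportion $2/k!$ of the elements of $W$ give tori with $\mu(T)>k-1$.

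Lusztig deduced from his result that, for $q$ large relative to the rank, $\rho$ is unipotent if and only if it is constant on $T^F\rs$ for every $T$. In unbounded rank this fails for every $q>2$ (see Remark \ref{failure}). We show that a criterion of this kind does hold in all ranks if one uses only \emph{sparse} tori, those in which no cycle type occurs more than twice. Here there is no condition on the center.

\begin{theorem}\label{unipotent}
Let $q\geq2^{80}$, and let $G$ be any connected reductive group over $\F_q$. An irreducible character of $G^F$ is unipotent if and only if it is equal to a nonzero constant on $T^F\rs$ for some sparse torus $T$.
\end{theorem}

We note that the constants have not been optimized, and that in small rank the earlier bounds can be better. We do not know whether the factor $z(G)^4$, which matters for groups such as $SL(n)$, can be removed from Theorem \ref{main}.

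In the range of Theorem \ref{main}, the regular elements may form an exponentially small part of $T^F$, so counting them is of no use. Instead we write a $W^F$-invariant function on $T^F$ as a polynomial in linear forms. It vanishes on the regular elements only if this polynomial is zero in an algebra whose generators have square zero. We then reduce the polynomial to a nonzero constant by cancelling linear forms and differentiating. Each derivative uses up some generators, and the point is that a geometric conjugacy class requires few derivatives.

The paper is organized as follows. In \S\ref{notation} and \S\ref{background}, we fix notation and recall what we need from \cite{delignelusztig}. In \S\ref{squarefree}, we prove the rules for cancelling and differentiating. In \S\ref{classical}, we describe the tori of classical groups and pass from functions to polynomials. In \S\ref{nullsection}, we carry out the reduction. In \S\ref{reductionsection}, we pass from general groups to irreducible root systems. In \S\ref{characters}, we prove Theorems \ref{main} and \ref{unipotent} and give an application to depth-zero $L$-packets.

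\section{Notation}\label{notation}

We write $e(x)=\exp(2\pi ix)$. Let $Y$ be the cocharacter lattice of $T$, $\Phi$ the root system, $Q^\vee$ the coroot lattice, $\Lambda$ the coweight lattice, and $\pi:Y\to\Lambda$ the natural map. On these lattices $F$ acts as $q$ times an automorphism of finite order that preserves the coroots, and $W^F$ is the centralizer of $F$ in $W$. An element $y$ of $Y$ or $\Lambda$ is called \emph{regular} if
$$\langle\alpha,(F-1)^{-1}y\rangle\notin\Z\quad\mbox{for all }\alpha\in\Phi.$$

An \emph{exponential sum} on a lattice $L$ is a finite sum $f(y)=\sum a_\xi\, e(\xi(y))$ with $\xi\in\Hom(L,\Q/\Z)$. Its \emph{frequencies} are the $\xi$ with $a_\xi\neq0$, and its \emph{constant term} is $a_0$.

\begin{definition}
An exponential sum on $\Lambda$ is \emph{admissible} if it is $W^F$-invariant and there is a single $c\in\Hom(\Lambda/Q^\vee,\Q/\Z)$ with $\xi\circ(F-1)=c$ for all of its frequencies $\xi$.
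\end{definition}

We call an irreducible root system \emph{classical} if it has type $A$, $B$, $C$, or type $D_n$ with $n\geq5$, and we fix standard coordinates for it. Its automorphisms are signed permutations of the coordinates. In type $A$ we write them as $\epsilon$ times a permutation, with $\epsilon=\pm1$ (and $\epsilon=1$ for $A_1$), and we give all cycles of that permutation the sign $1$.

\begin{definition}\label{mudef}
Consider an $F$-orbit of $r$ classical components of $\Phi$. On one of them, $q^{-r}F^r$ acts as an automorphism. Let $m_{d,\eta}$ be the number of its cycles of length $d$ and sign $\eta$. We let $\mu(T)$ be the maximum of $1$ and all the numbers $m_{d,\eta}^{1/(rd)}$, over all such orbits. We call $T$ \emph{sparse} if all $m_{d,\eta}$ are at most $2$.
\end{definition}

\section{Background from Deligne--Lusztig theory}\label{background}

Fix an isomorphism of $\overline{\F}_q^{\,*}$ with the prime-to-$q$ part of $\Q/\Z$. Then $y\mapsto(F-1)^{-1}y$ identifies $Y/(F-1)Y$ with $T^F$, and the regular $y$ correspond to the elements of $T^F\rs$. In this way functions on $T^F$ become exponential sums on $Y$. Two characters of $T^F$ are geometrically conjugate exactly when the corresponding frequencies are $W$-conjugate (see \cite[\S5]{delignelusztig}).

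\begin{theorem}[{\cite[6.3, 7.6]{delignelusztig}}]\label{DL}
Let $\rho$ be an irreducible character of $G^F$, and set
$$f_\rho=\sum_\theta\langle\rho,R_T^\theta\rangle\,\theta .$$
Then $\rho=f_\rho$ on $T^F\rs$. The function $f_\rho$ is $W^F$-invariant, and its frequencies lie in one $W$-orbit.
\end{theorem}

We will also use the uncertainty principle of Donoho and Stark \cite{donohostark}, in the following form.

\begin{lemma}\label{uncertainty}
On an abelian group of order $N$, fix $k$ characters and $l$ points. The linear combinations of these characters that vanish outside these points form a space of dimension at most $kl/N$.
\end{lemma}

\begin{proof}
Let $\Pi_1$ be the orthogonal projection onto the span of the characters, and $\Pi_2$ the one onto the functions supported on the points. The operator $\Pi_1\Pi_2\Pi_1$ is positive semidefinite, has trace $kl/N$, and is the identity on our space.
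\end{proof}

\section{Linear forms in the squarefree algebra}\label{squarefree}

For a finite set $X$, let $\cA(X)=\C[t_x:x\in X]/(t_x^2)$. We identify a function $L$ on $X$ with the linear form $\sum L(x)t_x$, and use the same letter for its restriction to a subset. The coefficients of a product of linear forms are permanents. The nonvanishing of a single such product has been studied for this reason; see \cite{yu} and the recent \cite{weighted}. We will need the linear independence of many products.

For $k=1$ the next lemma amounts to Gottlieb's theorem on inclusion matrices \cite{gottlieb}. The computation in its proof is a simple instance of Kostant's Laplacian method \cite{kostant}.

\begin{lemma}\label{cancel}
Let $L_1,\dots,L_k$ be functions on $X$. Suppose that $X$ has disjoint subsets $U_1,\dots,U_r$ such that the $L_i$ restrict to a basis of each $\C^{U_j}$. Let $a\in\cA(X)$ be homogeneous of degree $\ell<r/2$. If $L_ka$ lies in the ideal $(L_1,\dots,L_{k-1})$, then so does $a$.
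\end{lemma}

\begin{proof}
It suffices to show that every relation $\sum L_iv_i=0$ with the $v_i$ of degree $\ell$ is \emph{trivial}, meaning that $v_i=\sum_jL_jw_{ij}$ with $w_{ij}=-w_{ji}$. This is the vanishing of the first Koszul homology in one degree, so it can be checked on the quotients of a filtration by graded $\C[L_1,\dots,L_k]$-submodules.

Write $\cA(X)=\cA(U_0)\otimes\cA(U_1)\otimes\dots\otimes\cA(U_r)$, where $U_0$ is the rest of $X$. Filter $\cA(U_0)$ by the powers of its maximal ideal, and each other factor by the second and higher powers of its maximal ideal. Let $V$ be the span of the $L_i$. The resulting quotients of $\cA(X)$ are direct sums of modules $(\C\oplus V)^{\otimes r'}$ with $r'\leq r$, shifted up in degree by at least $2(r-r')$. It is therefore enough to treat $(\C\oplus V)^{\otimes r'}$ in degrees $\ell'<r'/2$.

Take the words of length $r'$ in the letters $0,1,\dots,k$ as an orthonormal basis of this module. The degree is the number of nonzero letters. Let $N_{ij}$ be the operator that replaces one letter $j$ by $i$, summed over all ways of doing so. Then $L_i=N_{i0}$, and
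$$L_j^*L_i=L_iL_j^*+\delta_{ij}N_{00}-N_{ij}.$$
Let $(v_i)$ be a relation of degree $\ell'$ that is orthogonal to the trivial ones. Then $L_j^*v_i=L_i^*v_j$, so
$$0=\Big\|\sum_iL_iv_i\Big\|^2=\sum_{i,j}\|L_j^*v_i\|^2+(r'-\ell')\sum_i\|v_i\|^2-\sum_{i,j}\langle N_{ij}v_i,v_j\rangle .$$
Regard the index $i$ of $v_i$ as one more letter. The last sum is the quadratic form of a sum of $\ell'$ transpositions, which exchange this letter with a nonzero letter of the word. So it is at most $\ell'\sum\|v_i\|^2$. Since $r'>2\ell'$, all $v_i$ vanish.
\end{proof}

Now let $\cS$ be a finite set of variables, to each of which a function on $X$ is assigned. Let $\C^\cS$ be the space with basis $\cS$. We get a map $\C^\cS\to\C^X$ and a homomorphism $\C[\cS]\to\cA(X)$. A linear functional on $\C^\cS$ extends uniquely to a derivation of $\C[\cS]$, which we call a \emph{constant derivation}.

\begin{lemma}\label{differentiate}
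Let $\cV\subset\cS$ and $U\subset X$. Let $\partial$ be a constant derivation that kills $\cV$ and the kernel of $\C^\cS\to\C^U$. If the image of $R\in\C[\cS]$ in $\cA(X)$ lies in the ideal generated by $\cV$, then the same is true of the images of $R$ and $\partial R$ in $\cA(X\setminus U)$.
\end{lemma}

\begin{proof}
On $\C^\cS$ we can write $\partial L=\sum_{x\in U}\lambda_xL(x)$. Let $\sigma:\cA(X)\to\cA(X\setminus U)$ set $t_x=0$ for all $x\in U$. View $\cA(X)$ as $\cA(U)\otimes\cA(X\setminus U)$, let $D_x$ take the coefficient of $t_x$, and put $D=\sum\lambda_xD_x$. Then $D(aa')=D(a)\sigma(a')+\sigma(a)D(a')$. Hence $D$ takes the image of $R$ to that of $\partial R$, and $D(La)=\sigma(L)D(a)$ for $L\in\cV$. Now apply $\sigma$ and $D$ to the hypothesis.
\end{proof}

\section{Generalities on tori in classical groups}\label{classical}

In this section and the next, $\Phi$ is irreducible and classical, and $q\geq5$. Let $\Sigma=\{1\}$ in type $A$ and $\Sigma=\{\pm1\}$ otherwise. In type $A$, we pull functions on $\Lambda$ back to $\Z^n$ and put $\delta=0$. In the other types, $\Lambda$ is a union of cosets $(\delta+\Z)^n$ with $\delta\in\{0,\frac12\}$, and we work with one coset at a time. We fix the character $c$ of an admissible sum. On $\Z^n$ it has the form $y\mapsto c\sum y_i$ for an element of $\Q/\Z$ that we again call $c$. Outside type $A$, we have $2c=0$.

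\subsection{Points and frequencies of one cycle}

Put $q'=\epsilon q$ in type $A$ and $q'=q$ otherwise. After a change of coordinates by $\Sigma\wr S_n$, the map $F$ is $q'$ times a direct sum of cycles
$$u_b(y_0,\dots,y_{d-1})=(\eta y_{d-1},y_0,\dots,y_{d-2}),\qquad b=(d,\eta),\quad \eta\in\Sigma.$$
We call $b$ a \emph{block} of degree $d_b=d$, and let $m_b$ be the number of cycles of this type. There are at most two blocks of each degree. Define maps of $\Q/\Z$, commuting with $\Sigma$, by
$$\beta(x)=q'x-\delta,\qquad\gamma(x)=q'x-c.$$

Consider one cycle of type $b$. If $y\in(\delta+\Z)^d$, then modulo $\Z$ the coordinates of $(F-1)^{-1}y$ are $x,\beta x,\dots,\beta^{d-1}x$, where $\beta^dx=\eta x$. This gives a bijection
$$(\delta+\Z)^d/(F-1)\Z^d\ \longrightarrow\ S_b:=\{x\in\Q/\Z:\beta^dx=\eta x\}.$$
Likewise, the $\xi\in(\Q/\Z)^d$ with $\xi\circ(F-1)=c$ are the vectors $(\gamma^{d-1}x,\dots,\gamma x,x)$ with $x$ in
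$$S_b^*:=\{x\in\Q/\Z:\gamma^dx=\eta x\}.$$
Both sets have $N_b=|q'^d-\eta|\geq q^d/2$ elements. For $x\in S^*_b$, lift the corresponding $\xi$ to $\Q^d$ and put $e_x(y)=e(\langle\xi,y\rangle)$. Up to constant factors and one common function of absolute value $1$, the $e_x$ are the characters of $\Z^d/(F-1)\Z^d$. So Lemma \ref{uncertainty} applies to them.

The group $\Gamma_b=\langle u_b,\Sigma\rangle$ acts on $S_b$ and permutes the lines $\C e_x$. Its orbits on $S_b$ and $S_b^*$ are those of $\langle\beta,\Sigma\rangle$ and $\langle\gamma,\Sigma\rangle$, and have at most $2d$ elements. The \emph{degree} of an orbit $\varphi$ is $|\varphi/\Sigma|$, which divides $d$. We call $\varphi$ \emph{special} if $\Sigma=\{\pm1\}$ and $\varphi\subset\{0,\frac12\}$. We call it \emph{primitive} for $b$ if it has degree $d$ and is not special. Note that an orbit that is not special belongs to at most one block of each degree. For $g\geq0$, the number of elements in orbits that are special or of degree at most $g$ is at most
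\begin{equation}\label{count}
2+2\sum_{j=1}^g(q^j+1)\leq4q^g.
\end{equation}

Let $X_b$ be the set of primitive orbits in $S_b$, and choose a representative in $(\delta+\Z)^d$ for each. Suppose that we place representatives of $m_b$ distinct elements of $X_b$ in the cycles of type $b$, for every $b$. The resulting $y$ is regular, because the coordinates of $(F-1)^{-1}y$ are distinct in $(\Q/\Z)/\Sigma$ and none of them lies in a special orbit.

\subsection{From functions to polynomials}\label{polynomials}

Let $f$ be admissible. The centralizer of $F$ in $\Sigma\wr S_n$ is $\prod_b\Gamma_b\wr S_{m_b}$. It contains $W^F$ with index at most $2$, and $W^F$ contains each $S_{m_b}$. So $f$ is a sum of at most two eigenfunctions of this centralizer that are invariant under each $S_{m_b}$. If $f$ vanishes at the regular points, or has its frequencies in $K$ orbits of $\Sigma\wr S_n$, then the same is true of these summands. We assume that $f$ is one of them.

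Let $E_b$ be the eigenspace of $\Gamma_b$, for the character given by $f$, in the span of the $e_x$. Each orbit $\varphi\subset S_b^*$ contributes at most one dimension to $E_b$. So $E_b$ has a basis of functions $L_{b,\varphi}$, each a combination of the $e_x$ with $x\in\varphi$. Whether an element of $E_b$ vanishes at $y$ depends only on the orbit in $S_b$ determined by $y$. Using our representatives, we view $L_{b,\varphi}$ as a function on $X_b$.

The function $f$ on $(\delta+\Z)^n$ is a tensor in $\bigotimes_bE_b^{\otimes m_b}$, symmetric in each block. It thus corresponds to a polynomial $P$ in variables $p_{b,\varphi}$, homogeneous of degree $m_b$ in the variables of block $b$. Substitute $L_{b,\varphi}$ for $p_{b,\varphi}$. The coefficients of the image of $P$ in $\bigotimes_b\cA(X_b)$ are then $\prod m_b!$ times the values of $f$ at the regular points described above.

\begin{definition}
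A polynomial in the variables of some set of blocks, homogeneous of degree $m_b$ in each of them, is \emph{null} if its image in $\bigotimes_b\cA(X_b)$ is zero. The \emph{weight} of a monomial $\prod p_{b,\varphi}^{n_{b,\varphi}}$ is the function $\varphi\mapsto\sum_bd_bn_{b,\varphi}$. The weights of a polynomial are the weights of its monomials.
\end{definition}

For a frequency $\xi$ of $f$ that contributes to a monomial of $P$, the weight counts the coordinates of $\xi$ that lie in each orbit $\varphi$. So it depends only on the orbit of $\xi$ under $\Sigma\wr S_n$. We have shown the following.

\begin{lemma}\label{translate}
If $f$ vanishes at the regular points and its frequencies lie in $K$ orbits of $\Sigma\wr S_n$, then $P$ is null and has at most $K$ weights.
\end{lemma}

\subsection{Disjoint sets of points}

To apply \S\ref{squarefree}, we need many disjoint subsets of $X_b$. Fix a block $b$, and write $d=d_b$ and $N=N_b$.

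\begin{lemma}\label{supply}
Let $\Omega\subset X_b$, and suppose that at most $B$ points of $S_b$ lie outside the orbits in $\Omega$. To each set $\cS$ of variables of block $b$ one can attach a subspace $\cN(\cS)\subset\C^\cS$ with
$$\dim\cN(\cS)\leq4d|\cS|B/N,$$
such that the following holds. If $\cS_1,\dots,\cS_r$ are sets of variables, not necessarily distinct, with $8d^2\sum|\cS_i|\leq N$, then there are disjoint $U_i\subset\Omega$ such that $\C^{\cS_i}\to\C^{U_i}$ is surjective with kernel $\cN(\cS_i)$.
\end{lemma}

\begin{proof}
We may ignore empty sets $\cS$. For a subspace $E\subset\C^\cS$, let $\supp E$ be the set of elements of $\Omega$ at which some vector of $E$ is nonzero. Lemma \ref{uncertainty} gives
$$\dim E\leq 2d|\cS|\,(B+2d|\supp E|)/N.$$
Put $\kappa(\cS)=N/(8d^2|\cS|)$, and let $\cN=\cN(\cS)$ be a subspace that maximizes $\kappa(\cS)\dim E-|\supp E|$. Comparison with $E=0$ gives $|\supp\cN|\leq\kappa(\cS)\dim\cN$. Hence $\dim\cN\leq2d|\cS|B/N+\frac12\dim\cN$, which is the stated bound.

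Consider the matroid on $\Omega$ in which the elements of $\supp\cN$ are loops, and every other element is represented by its evaluation functional on $\C^\cS/\cN$. For $\Omega'\subset\Omega$, let $E\supset\cN$ be the space of vectors vanishing on $\Omega'\setminus\supp\cN$. By the choice of $\cN$,
$$\dim(\C^\cS/\cN)-\mathrm{rank}(\Omega')=\dim(E/\cN)\leq\frac{|\supp E|-|\supp\cN|}{\kappa(\cS)}\leq\frac{|\Omega\setminus\Omega'|}{\kappa(\cS)}.$$
In particular, the matroid has rank $\dim(\C^\cS/\cN)$. By the matroid union theorem \cite[Chapter 42]{schrijver}, matroids on $\Omega$ have pairwise disjoint bases if $\sum_i(\mathrm{rank}_i\,\Omega-\mathrm{rank}_i\,\Omega')\leq|\Omega\setminus\Omega'|$ for all $\Omega'$. This holds for the matroids of the $\cS_i$, because $\sum1/\kappa(\cS_i)\leq1$.
\end{proof}

\section{Null polynomials with few weights}\label{nullsection}

Fix a real number $\mu$ with $1\leq\mu\leq q$ and $m_b\leq\mu^{d_b}$ for all $b$. The following proposition is the main step of the paper.

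\begin{proposition}\label{key}
Let $P$ be a null polynomial with at most $K$ weights, and let $b$ be one of its blocks of maximal degree $d$. Suppose that
\begin{equation}\label{hypothesis}
(q/\mu)^{\lceil d/6\rceil}\geq2^{17}K^4d^4.
\end{equation}
Write $P=\sum_MMP_M$, where $M$ runs over monomials in the variables of block $b$, and $P_M$ involves only the other blocks. Then each $P_M$ is null and has at most $K$ weights.
\end{proposition}

\begin{proof}
The claim about weights is clear. For the other claim, it suffices to show that the monomials $M$ with $P_M\neq0$ have linearly independent images in $\cA(X_b)$. Suppose that a nonzero linear combination $R$ of them has image zero. We will transform $R$ into a nonzero constant by a sequence of formal moves, and then show that this is impossible.

We write $p_\varphi=p_{b,\varphi}$, $N=N_b$, and $\omega=q^d(\mu/q)^{\lceil d/6\rceil}$. Then
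\begin{equation}\label{omega}
N\geq2^{16}K^4d^4\omega,\qquad q^{\lfloor d/3\rfloor+\lfloor d/2\rfloor}\leq\omega,\qquad\mu^{d-g}q^g\leq\omega\quad(0\leq g\leq \lfloor d/2\rfloor).
\end{equation}
Let $\cN(\cS)$ be as in Lemma \ref{supply} for $\Omega=X_b$. By \eqref{count} we may take $B=4q^{\lfloor d/2\rfloor}$.

\medskip\noindent\emph{The exponents of $R$.}
Since $d$ is maximal, an orbit that is primitive for $b$ belongs to no other block of $P$. So the exponents of the primitive variables in a monomial of $R$ are determined by a weight of $P$, and form one of at most $K$ vectors.

Let $\cP_0$ be the set of special variables of block $b$. For a proper divisor $g$ of $d$, let $\cP_g$ be the set of variables of block $b$ that have degree $g$ and are not special. Put $J_g=\lfloor2d\mu^{d-g}\rfloor$, so that $J_gq^g\leq2d\omega$. Say that a set of exponent vectors has \emph{radius} $J$ if there are integer vectors $n^{(1)},\dots,n^{(K)}$ such that each of its members is $n^{(k)}-\nu$ for some $k$ and some $\nu\geq0$ with coordinate sum $|\nu|\leq J$.

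We claim that the exponent vectors of $R$ on $\cP_g$ have radius $J_g$. For $g=0$ there are at most two variables, and we take all coordinates of $n^{(k)}$ equal to $m_b$. For $g\geq1$, take $n^{(k)}_\varphi=\lfloor w_k(\varphi)/d\rfloor$, where $w_k$ is the $k$-th weight. For a monomial of $P$ of weight $w_k$, we then have $0\leq\nu_\varphi\leq\sum_{b'\neq b}n_{b',\varphi}$. The blocks $b'\neq b$ to which $\varphi$ belongs have degree divisible by $g$ and less than $d$. Hence $|\nu|\leq\sum_{d_{b'}\leq d-g}m_{b'}\leq J_g$.

\medskip\noindent\emph{The moves.}
We keep a nonzero homogeneous polynomial $R$ and a set $\cV$ of variables that do not occur in it. At the start $\cV$ is empty. There are three moves.
\begin{itemize}
\item[(C)] Divide $R$ by a variable that divides it.
\item[(Q)] Take a variable that does not divide $R$, set it equal to zero in $R$, and add it to $\cV$.
\item[(D)] Choose a set $\cS$ containing $\cV$ and the variables of $R$. Replace $R$ by a nonzero homogeneous polynomial $aR+\sum a_i\partial_iR$, where $a,a_i\in\C[\cS\setminus\cV]$ and the $\partial_i$ are constant derivations that kill $\cV$ and $\cN(\cS)$. The \emph{cost} of this move is $|\cS|$.
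\end{itemize}

Suppose that the exponent vectors of $R$ on a set $\cP$ of variables take at most $K$ values. Divide by variables of $\cP$ for as long as possible. If a variable of $\cP$ remains, apply (Q) to it, which lowers the number of values, and repeat. This removes $\cP$ from $R$ and adds fewer than $K$ variables to $\cV$. We call this \emph{clearing} $\cP$. It creates no new exponent vectors on the other variables.

\medskip\noindent\emph{Step 1.} Clear the primitive variables.

\medskip\noindent\emph{Step 2.} This step is needed only when $d$ is even. The forms of degree $d/2$ may be linearly dependent on $X_b$, and we must first reduce their number.

Let $\cS$ consist of $\cV$ and all variables of block $b$ that are not primitive. By \eqref{count} and \eqref{hypothesis}, we have $|\cS|\leq4q^{d/2}+K\leq5q^{d/2}$. So $\dim\cN(\cS)\leq h:=160d$. Put $J=J_{d/2}$. We will mark some of the variables in $\cP_{d/2}$, and keep integers $j_1,\dots,j_K\geq0$ with the following property:
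\begin{quote}
for each monomial of $R$ there is a $k$ such that its exponent vector on the unmarked variables of $\cP_{d/2}$ is $n^{(k)}-\nu$, with $\nu\geq0$ and $|\nu|\leq j_k$.
\end{quote}
At the start nothing is marked and all $j_k$ equal $J$. Suppose that $j_k>0$. Call an unmarked variable $p_\varphi\in\cP_{d/2}$ a \emph{pole} if its exponent in some monomial of $R$ is less than $n^{(k)}_\varphi$. If there are at most $h$ poles, mark them all and set $j_k=0$. The property is preserved.

Otherwise, choose a set $I$ of $h+1$ poles. There is a nonzero derivation $\partial=\sum_{\varphi\in I}\lambda_\varphi\,\partial/\partial p_\varphi$ that kills $\cN(\cS)$. Put $M_k=\prod_{\varphi\in I}p_\varphi^{n^{(k)}_\varphi}$, and replace $R$ by
$$\Big(\prod_{\varphi\in I}p_\varphi\Big)\,M_k\,\partial(R/M_k).$$
This is nonzero. Indeed, if $\lambda_\varphi\neq0$, then $\partial/\partial p_\varphi$ raises the order of the pole of $R/M_k$ along $p_\varphi=0$, and the other partial derivatives do not. So this is a move (D). It raises the degree by $h$, changes only exponents on $I$, and kills the monomials whose exponents on $I$ agree with $n^{(k)}$. Hence the property is preserved if we mark $I$ and lower $j_k$ by one.

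After at most $KJ$ such moves, all $j_k$ are zero, and at most $(h+1)KJ+hK\leq2^9dKJ$ variables are marked. Now clear the unmarked variables of $\cP_{d/2}$, so that $|\cV|<2K$. Each move (D) has changed the exponent vectors by adding a fixed vector and subtracting a unit vector. So the exponent vectors on the marked variables have radius $J+KJ\leq2KJ$.

\medskip\noindent\emph{Step 3.} We remove the remaining variables of $\cP_g$, in decreasing order of $g$. For each $g$, let $\cS$ consist of $\cV$ and the variables that still occur in $R$. By \eqref{count}, $|\cS|\leq6Kq^g$. A proper divisor of $d$ other than $d/2$ is at most $d/3$. So we also have $|\cS|\leq2^9dKJ_{d/2}+6Kq^{\lfloor d/3\rfloor}$, where the first term is absent if $d$ is odd. By \eqref{omega}, this gives $|\cS|q^{\lfloor d/2\rfloor}\leq2^{11}d^2K\omega$, and so
$$\dim\cN(\cS)\leq2^{15}d^3K\omega/N<1.$$
Thus a move (D) may use all the operators $p_\varphi\,\partial/\partial p_\varphi$ with $p_\varphi\in\cS\setminus\cV$. In other words, it may multiply the coefficient of each monomial by a fixed affine function of its exponent vector.

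The exponent vectors of $R$ on $\cP_g\cap(\cS\setminus\cV)$ have radius $J'=2KJ_g$, with respect to vectors that we again call $n^{(k)}$. Fix one of these exponent vectors, say $n^*$. For each $k$, put $\nu=n^{(k)}-n$ and $\nu^*=n^{(k)}-n^*$, and consider the following polynomial in $n$:
$$\begin{array}{ll}
\prod_{i=0}^{J'}(\nu_\varphi-i)&\mbox{if $\nu^*_\varphi<0$ for some chosen $\varphi$,}\\[4pt]
\prod_{i=0}^{J'}(|\nu|-i)&\mbox{if $\nu^*\geq0$ and $|\nu^*|>J'$,}\\[4pt]
\prod_\varphi\prod_{0\leq i<\nu^*_\varphi}(\nu_\varphi-i)\cdot\prod_{|\nu^*|<i\leq J'}(|\nu|-i)\quad&\mbox{otherwise.}
\end{array}$$
It has at most $J'+1$ affine factors, none of which vanishes at $n^*$. It vanishes at every other $n$ with $\nu\geq0$ and $|\nu|\leq J'$. So at most $K(J'+1)\leq3K^2J_g$ moves (D) leave only the monomials with exponent vector $n^*$. Moves (C) then remove $\cP_g$.

After the case $g=0$, the polynomial $R$ is a nonzero constant.

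\medskip\noindent\emph{Step 4.} There are at most $d$ values of $g$. So the total cost of the moves (D) is at most
$$KJ_{d/2}\cdot5q^{d/2}+\sum_g3K^2J_g\cdot6Kq^g\leq2^6K^3d^2\omega,$$
where the first term is absent if $d$ is odd. This is at most $N/(8d^2)$. By Lemma \ref{supply}, we can assign disjoint sets $U\subset X_b$ to the moves (D), such that $\C^\cS\to\C^U$ has kernel $\cN(\cS)$ and $|U|\leq|\cS|$. Let $\Omega$ be the complement of their union.

We claim that, at every moment, the image of $R$ in $\cA(X')$ lies in the ideal generated by $\cV$, where $X'$ is $X_b$ with the sets $U$ of the earlier moves removed. This holds at the start. It is clearly preserved by (Q), and it is preserved by (D) by Lemma \ref{differentiate}.

Consider a move (C), and let $\cS'$ consist of $\cV$ and the variable to be cancelled, so that $|\cS'|\leq2K$. The degree of $R$ never exceeds $m_b+hKJ_{d/2}\leq2^9d^2K\omega$. Choose an integer $r$ with $2^{10}d^2K\omega<r\leq2^{11}d^2K\omega$. We apply Lemma \ref{supply} to the set $\Omega$, for which we may take
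$$B=4\omega+2d\cdot2^6K^3d^2\omega\leq2^8K^3d^3\omega.$$
By \eqref{omega}, we have $4d|\cS'|B\leq2^{11}K^4d^4\omega<N$ and $8d^2r|\cS'|\leq2^{15}K^2d^4\omega\leq N$. So $\Omega\subset X'$ contains $r$ disjoint sets on which the forms of $\cS'$ restrict to a basis. Lemma \ref{cancel} now shows that (C) preserves the claim.

At the end, a nonzero constant lies in an ideal of $\cA(\Omega)$ generated by linear forms. This is a contradiction.
\end{proof}

\begin{corollary}\label{nullzero}
If $q\geq2^{28}K^4\mu$, then every null polynomial with at most $K$ weights is zero. Hence an admissible sum whose frequencies lie in $K$ orbits of $W$, and which vanishes at the regular points, is zero.
\end{corollary}

\begin{proof}
With $s=\lceil d/6\rceil$, we have $d^4\leq2^{11}s^4\leq2^{11}16^{s-1}$. So \eqref{hypothesis} holds for every $d$. By Proposition \ref{key} and induction on the number of blocks, all coefficients of the polynomial vanish. The second statement follows from Lemma \ref{translate}, applied to each summand on each coset $(\delta+\Z)^n$.
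\end{proof}

\section{Reduction to irreducible root systems}\label{reductionsection}

We return to a general group $G$. We first count the twists of an orbit that can occur in an admissible sum.

\begin{lemma}\label{twists}
Let $\Delta$ be an $F$-stable subgroup of $\Hom(\Lambda/Q^\vee,\Q/\Z)$. Let $\xi\in\Hom(\Lambda,\Q/\Z)$ and $c\in\Hom(\Lambda/Q^\vee,\Q/\Z)$. At most $|\Delta^F|$ of the orbits $W\xi+\tau$, with $\tau\in\Delta$, contain an element $\xi'$ with $\xi'\circ(F-1)=c$.
\end{lemma}

\begin{proof}
Such an orbit $O$ satisfies $O\circ F=O+c$, since $F$ normalizes $W$ and $W$ fixes $c$. So its stabilizer $\Delta_0$ in $\Delta$ is $F$-stable. If $O+\tau$ is another such orbit, then $\tau\circ(F-1)\in\Delta_0$. The kernel of $F-1$ on $\Delta/\Delta_0$ has the same order as its cokernel. That is a quotient of the cokernel on $\Delta$, which has order $|\Delta^F|$.
\end{proof}

In each $F$-orbit of components of $\Phi$, of length $r_i$ say, choose a component $\Phi_i$. Let $W_i$, $\Lambda_i$, $Q_i^\vee$ be its Weyl group and lattices, and let $\Delta_i=\Hom(\Lambda_i/Q_i^\vee,\Q/\Z)$. On $\Lambda_i$, the words \emph{regular} and \emph{admissible} refer to $F^{r_i}$.

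\begin{proposition}\label{reduction}
Let $f\neq0$ be a $W^F$-invariant function on $T^F$ that vanishes on $T^F\rs$ and whose frequencies lie in two $W$-orbits. Then for some $i$ there is a nonzero admissible sum $f_i$ on $\Lambda_i$ such that
\begin{enumerate}
\item $f_i$ vanishes at the regular points;
\item its frequencies lie in $(W_i\xi_1+\Delta_i)\cup(W_i\xi_2+\Delta_i)$ for some $\xi_1,\xi_2$;
\item its frequencies lie in at most $8z(G)$ orbits of $W_i$, and in at most $8$ if $\Phi_i$ is not of type $A$.
\end{enumerate}
If $f$ has a nonzero constant term, then $f_i$ can be chosen to have one.
\end{proposition}

\begin{proof}
Group the terms of $f$ according to the restriction of the frequency to $\ker\pi$. Each part is a linear combination of translates of $f$ by $\ker\pi$, so it is $W^F$-invariant and vanishes at the regular points. Replace $f$ by a nonzero part. Choose $\zeta\in\Hom(Y,\Q)$ that vanishes on $Q^\vee$ and lifts the common restriction to $\ker\pi$. Then $\zeta$ is $W$-invariant, and $f\cdot e(-\zeta)$ descends to $\pi(Y)$. Extend this function by zero to $\Lambda$. We obtain a $W^F$-invariant exponential sum that vanishes at the regular points. Its frequencies lie in two sets $W\xi+\Delta$, where $\Delta=\Hom(\Lambda/\pi(Y),\Q/\Z)$.

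These frequencies vanish on $(F-1)Q^\vee$. Group them according to $c=\xi\circ(F-1)$. Translation by $(F-1)\Lambda$ preserves regularity, and $W^F$ fixes each $c$. So each part is admissible and vanishes at the regular points. Let $f'$ be a nonzero part. The prime-to-$q$ part of $\Lambda/\pi(Y)$ is $Z/Z^\circ$, and $F-1$ is invertible on the rest. So by Lemma \ref{twists}, the frequencies of $f'$ lie in at most $2|(Z/Z^\circ)^F|$ orbits. If $f$ has a nonzero constant term, we take $\zeta=0$ and both times choose the part containing the frequency $0$. Then $f'$ has a nonzero constant term and $c=0$.

Write $\Lambda=\bigoplus\tilde\Lambda_i$ according to the $F$-orbits of components. The group $W^F$ and the set of regular points decompose as products. Let $\cE_i$ be the space of $W^F$-invariant exponential sums on $\tilde\Lambda_i$ whose frequencies are restrictions of frequencies of $f'$. Then $f'\in\bigotimes\cE_i$. A tensor product of injective maps is injective, so some $\cE_i$ contains a nonzero $\tilde f_i$ that vanishes at the regular points. If $f'$ has a nonzero constant term, we can arrange that $\tilde f_i$ has one. For otherwise the constant term on each $\cE_i$, and hence on their tensor product, would be a linear combination of values at regular points.

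Let $f_i$ be the restriction of $\tilde f_i$ to $\Lambda_i$, and put $r=r_i$. We have $\tilde\Lambda_i=\Lambda_i+(F-1)\tilde\Lambda_i$, and all frequencies of $\tilde f_i$ agree on the second summand. So distinct frequencies have distinct restrictions. Thus $f_i\neq0$, and a nonzero constant term is preserved. Every element of $W_i$ that commutes with $F^r$ is the component of an element of $W^F$, so $f_i$ is admissible. For $y\in\Lambda_i$,
$$(F-1)^{-1}y=\sum_{j=0}^{r-1}F^j(F^r-1)^{-1}y.$$
The terms lie in different components and have denominators prime to $q$. So $y$ is regular in $\Lambda_i$ if and only if it is regular in $\tilde\Lambda_i$. This proves (1). Statement (2) is clear, and (3) follows because $|\Delta_i|\leq4$ outside type $A$.
\end{proof}

The root systems that are not classical have bounded rank. For them it is enough to compare the support of a function with the set of non-regular elements, as is done in \cite{lusztig}, \cite[\S9.2]{adrianlansky} and \cite{chanoi}.

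\begin{lemma}\label{exceptional}
Let $\Phi$ be irreducible and not classical, and let $q\geq2^{41}$. An exponential sum on $\Lambda$ whose frequencies lie in $8$ orbits of $W$, and which vanishes at the regular points, is zero.
\end{lemma}

\begin{proof}
Let $k$ be the order of the character $y\mapsto e(\langle\alpha,(F-1)^{-1}y\rangle)$ of $\Lambda$. Then $k\alpha=\alpha'\circ(F-1)$ for a nonzero $\alpha'$ in the root lattice. For an invariant norm, $k|\alpha|\geq(q-1)|\alpha'|\geq(q-1)|\alpha|/2$. So the non-regular points have density at most $|\Phi|/(q-1)$. By Lemma \ref{uncertainty}, the support of a nonzero sum as in the statement has density at least $1/(8|W|)$. But $8|W||\Phi|<2^{41}-1$, the largest case being $E_8$.
\end{proof}

\section{Characters on regular elements}\label{characters}

\subsection{Deligne--Lusztig multiplicities}

\begin{theorem}\label{vanishing}
Suppose that $q\geq2^{41}z(G)^4\mu(T)$. A $W^F$-invariant function on $T^F$ whose frequencies lie in two $W$-orbits, and which vanishes on $T^F\rs$, is zero.
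\end{theorem}

\begin{proof}
Otherwise, let $f_i$ be as in Proposition \ref{reduction}. By Lemma \ref{exceptional}, $\Phi_i$ is classical. Apply Corollary \ref{nullzero} with $q^{r_i}$ in place of $q$, with $\mu=\mu(T)^{r_i}$, and with $K=8z(G)$. It gives $f_i=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1), apply Theorems \ref{DL} and \ref{vanishing} to $f_\rho-af_{\rho'}$. For (2), suppose that $T^F\rs$ is not empty. By the end of the proof of Proposition \ref{reduction}, each $\Lambda_i$ has a regular point $y$. If $\Phi_i$ is classical, the coordinates of $(F^{r_i}-1)^{-1}y$ are distinct modulo $\Z$. Those in the cycles of type $b=(d,\eta)$ lie in $S_b$. So $dm_b\leq q^{r_id}+1$, and $\mu(T)\leq q+1$.
\end{proof}

We also obtain the analogue of Harish-Chandra's characterization.

\begin{corollary}
Suppose that $q\geq2^{41}z(G)^4\mu(T)$, and let $\theta$ be a character of $T^F$ in general position. Then $\pm R_T^\theta$ is the only irreducible character of $G^F$ that agrees on $T^F\rs$ with a nonzero multiple of $\sum_{w\in W^F}{}^w\theta$.
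\end{corollary}

\begin{proof}
By \cite[6.8]{delignelusztig}, $\pm R_T^\theta$ is irreducible, and it has this restriction by Theorem \ref{DL}. If $\rho=a\sum{}^w\theta$ on $T^F\rs$ with $a\neq0$, then $f_\rho=a\sum{}^w\theta$ by Theorem \ref{vanishing}. So $\langle\rho,R_T^\theta\rangle\neq0$.
\end{proof}

\subsection{Unipotent characters}

We first show that the sparse tori detect every unipotent character. We use the standard parametrization by partitions and symbols (see \cite[Chapter 4]{geckmalle}). The tori that we attach to the cuspidal characters appear in \cite{lusztigrational}.

\begin{lemma}\label{sparse}
If $\rho$ is unipotent, then $\langle\rho,R_T^1\rangle\neq0$ for some sparse $T$.
\end{lemma}

\begin{proof}
These multiplicities depend only on the adjoint group, and are compatible with products and with restriction of scalars. So we may assume that $\Phi$ is irreducible. If it is not classical, every torus is sparse.

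Expand the Schur function $s_\lambda$ in products of power sums $p_\kappa$, and order the partitions $\kappa$ lexicographically. By the Murnaghan--Nakayama rule, the largest $\kappa$ that occurs is the partition $\kappa(\lambda)$ formed by the diagonal hook lengths of $\lambda$. Its parts are distinct. In the linear and unitary groups, the multiplicity of the character labelled by $\lambda$ at the torus of cycle type $\kappa$ is $\pm\langle s_\lambda,p_\kappa\rangle$. This settles type $A$.

Leading terms multiply, so $\langle s_\lambda s_{\lambda'},p_\kappa\rangle\neq0$ for $\kappa=\kappa(\lambda)\cup\kappa(\lambda')$. No part occurs more than twice in this $\kappa$. In types $B$, $C$, $D$, let $\rho$ have a symbol of defect $k\geq0$ whose rows correspond to the partitions $\lambda$ and $\lambda'$.

Suppose that $k>0$. By Asai's formula (see \cite[Theorem 3.2]{luebeckmalle}), a positive or negative $d$-cycle is removed from the type of $T$ by taking the signed sum over all removals of a $d$-hook or a $d$-cohook, respectively, from the symbol. For hooks this is the Murnaghan--Nakayama rule for $s_\lambda s_{\lambda'}$. So removing positive cycles of type $\kappa$ leaves $\langle s_\lambda s_{\lambda'},p_\kappa\rangle$ times the cuspidal symbol $(\{0,\dots,k-1\},\emptyset)$. For $k\geq3$, this symbol has a unique $(k-1)$-cohook, whose removal gives the cuspidal symbol of defect $k-2$. Defects $1$ and $2$ correspond to the trivial group and to the nonsplit torus of rank one. So the torus with positive cycles $\kappa$ and negative cycles $k-1,k-3,\dots$ has the required property.

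If $k=0$, then $\rho$ is in the principal series of a split group of type $D_n$, and Harish-Chandra restriction corresponds to restriction of characters of $W$. Take a torus of cycle type $\kappa$ in each of the two standard Levi subgroups of type $A_{n-1}$. The two multiplicities add up to $2\langle s_\lambda s_{\lambda'},p_\kappa\rangle$ if $\lambda\neq\lambda'$, and to $\langle s_\lambda^2,p_\kappa\rangle$ if $\lambda=\lambda'$. So one of them is nonzero.
\end{proof}

For sparse tori we can control the constant term with no reference to $z(G)$.

\begin{proposition}\label{constantterm}
Let $q\geq2^{80}$ and let $T$ be sparse. If $f$ is a $W^F$-invariant function on $T^F$ whose frequencies lie in two $W$-orbits, and $f$ vanishes on $T^F\rs$, then the constant term of $f$ is zero.
\end{proposition}

\begin{proof}
Otherwise, Proposition \ref{reduction} gives an $f_i$ with nonzero constant term, so that $c=0$. Write $q$ for $q^{r_i}$ and take $\mu=2$. By Lemma \ref{exceptional} and Corollary \ref{nullzero} with $K=8$, the system $\Phi_i$ has type $A_{n-1}$. The orbits of frequencies of $f_i$ are then multisets of $n$ elements of $\Q/\Z$, each a translate of one of two fixed multisets. The group $\Delta_i$ is cyclic of order $n$, and Frobenius acts on it as $\pm q$. So by Lemma \ref{twists}, there are at most $2\min(n,q+1)$ of these orbits.

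Let $P$ be the null polynomial attached to $f_i$. It contains the monomial $\prod_bp_{b,\{0\}}^{m_b}$. For $d\geq25$, put $s=\lceil d/6\rceil\geq5$. Then $d\leq30(s-4)$, and
$$2^{17}(4q)^4d^4\leq2^{49}(s-4)^4(q/2)^4\leq(q/2)^s.$$
So \eqref{hypothesis} holds with $K=4q$. Using Proposition \ref{key}, we remove the blocks of degree at least $25$ one at a time, always passing to the coefficient of $p_{b,\{0\}}^{m_b}$. We are left with a nonzero null polynomial $P'$ in the other blocks. These account for at most $2(1+\dots+24)=600$ coordinates.

The weights of $P'$ come from multisets in which $0$ has multiplicity at least $n-600$. If $n>1200$, a given multiset has at most one such translate, so $P'$ has at most two weights. If $n\leq1200$, it has at most $2400$. Since $q\geq2^{28}\cdot2400^4\cdot2$, this contradicts Corollary \ref{nullzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unipotent}]
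Proposition \ref{constantterm} with $f=1$ shows that every sparse torus has regular elements. If $\rho$ is unipotent and $T$ is as in Lemma \ref{sparse}, then $f_\rho$ is the nonzero constant $\langle\rho,R_T^1\rangle$. Conversely, suppose that $\rho=a\neq0$ on $T^F\rs$ with $T$ sparse. Proposition \ref{constantterm}, applied to $f_\rho-a$, gives $\langle\rho,R_T^1\rangle=a$. So $\rho$ is unipotent.
\end{proof}

\begin{remark}\label{failure}
Let $q>2$ and $G=GL(q-1)$. Let $\rho$ be the principal series character induced from the $q-1$ distinct characters of $\F_q^*$. It is irreducible and not unipotent. It vanishes on the regular elements of every nonsplit maximal torus, and the regular elements of the split torus are all conjugate. So $\rho$ is constant on $T^F\rs$ for every $T$. Hence the criterion of \cite[no.\ 6]{lusztig} cannot hold unchanged with a bound on $q$ that is independent of the rank.
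\end{remark}

\subsection{Depth-zero $L$-packets}

Let $k$ be a $p$-adic field with residue field $\F_q$. Let $\mathbf{G}$ be an unramified connected reductive group over $k$ with center $\mathbf{Z}$, and let $\mathbf{S}$ be an unramified elliptic maximal torus. The root datum of $(\mathbf{G},\mathbf{S})$ with its Frobenius action defines a pair $(G,T)$ over $\F_q$. The group $T^F$ is the quotient of the maximal compact subgroup $\mathbf{S}(k)_0$ by its pro-unipotent radical, and $\mathbf{S}(k)=\mathbf{Z}(k)\mathbf{S}(k)_0$. Let $\mathbf{S}(k)_{\mathrm{vr}}$ be the product of $\mathbf{Z}(k)$ with the preimage of $T^F\rs$. For a depth-zero character $\theta$ of $\mathbf{S}(k)$, set
$$\Theta_\theta=\sum_{w\in W^F}{}^w\theta\quad\mbox{on }\mathbf{S}(k)_{\mathrm{vr}}.$$
When $\theta$ is attached to a tame regular semisimple elliptic parameter, this is, up to sign, the formula for the sum of the characters in its $L$-packet on $\mathbf{G}(k)$ (see \cite[\S11]{debackerreeder} and \cite{chanoi}).

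\begin{corollary}
Suppose that $q\geq2^{41}z(G)^4\mu(T)$. Then $\Theta_\theta$ is not identically zero. If $\Theta_\theta=a\Theta_{\theta'}$ for a depth-zero character $\theta'$ and some $a\in\C$, then $\theta'$ is $W^F$-conjugate to $\theta$.
\end{corollary}

\begin{proof}
On $T^F$, the function $\sum{}^w\theta$ is nonzero, so the first claim follows from Theorem \ref{vanishing}. The same theorem gives $\sum{}^w\theta=a\sum{}^w\theta'$ on all of $\mathbf{S}(k)_0$. So after conjugating $\theta'$, the two characters agree on $\mathbf{S}(k)_0$, and $a=1$. Now translate a point at which $\Theta_\theta\neq0$ by $\mathbf{Z}(k)$. This shows that they agree on $\mathbf{Z}(k)$ as well.
\end{proof}

\end{document}
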